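\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
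\newcommand{\Bord}{\mathrm{Bord}_1}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\Enull}{\EE_1\text{-}\mathrm{null}}
\newcommand{\shift}[1]{\langle #1\rangle}
\newcommand{\pinD}{\widehat{\pi}_{n+1}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Short Proofs for Twisted Graded Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\begin{abstract}
We give short proofs of the main results of Keidar and Ragimov on twisted graded categories. We deduce their classification theorem from the faithfulness of the functor that forgets a grading. This removes the semiadditivity hypothesis and allows gradings by any discrete commutative monoid. We then compute the braiding characters of the oriented extension of $\Mod^{\wedge}_{E_n}$, at every prime and height, by elementary calculations in $E_n^0(\B\TT)$ and $E_n^0(\B C_2)$. The computation stays at height $n$ and needs neither algebraic $K$-theory nor transchromatic character theory.
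\end{abstract}
\end{titlepage}

\tableofcontents
\newpage

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cC$ be a presentably symmetric monoidal category\footnote{Categories are $\infty$-categories unless they are called ordinary.} and $M$ a discrete commutative monoid. Day convolution makes $\Gr_M\cC=\Fun(M,\cC)$ symmetric monoidal, but the underlying monoidal category may have other symmetries. The familiar example is the Koszul sign rule for graded vector spaces. Following Keidar and Ragimov \cite{KR}, a \emph{twisted $M$-graded category} is a $\cC$-linear symmetric monoidal category with a $\cC$-linear monoidal identification with $\Gr_M\cC$.

The paper \cite{KR} has three main theorems: a classification of these structures, a description of an invariant called the braiding character, and a computation of that invariant over Morava $E$-theory. We prove all three, keeping their lettering, and use no result of \cite{KR} as input. The proofs of Theorems~\ref{thmA} and~\ref{thmC} are new. The proof of Theorem~\ref{thmB} is essentially the known one, and is included because Theorem~\ref{thmC} depends on it.

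An $\EE_\infty$-map $M\to\Mod_\cC^\times$ has a Thom construction, which is a symmetric monoidal category. An $\EE_1$-nullhomotopy of the map makes this category twisted $M$-graded.

\begin{alphtheorem}[Theorem~\ref{thm:lifts}]\label{thmA}
For every $\cC\in\CAlg(\PrL)$ and every discrete commutative monoid $M$, the Thom construction is an isomorphism from the space of $\EE_\infty$-maps $M\to\Mod_\cC^\times$ with an $\EE_1$-nullhomotopy to the space of twisted $M$-graded categories over $\cC$.
\end{alphtheorem}

In \cite[Theorem~A]{KR}, $\cC$ is semiadditive and $M$ is a group. The proof there computes the Picard spectrum of $\Gr_M\cC$, and then compares components and automorphism spaces separately. Our starting point is that a functor between graded categories either preserves the grading or does not: there is no additional datum. It follows that an $\EE_\infty$-structure respects a grading as soon as its underlying $\EE_1$-structure does, and this is the whole theorem. The use of faithful functors to lift operadic structure is known; see Liu, Mazel-Gee, Reutter, Stroppel and Wedrich \cite[\S\S7.5--7.6]{LMRSW}. We prove the case we need directly.

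\subsection{The braiding character}

For a dualizable object $W$ of a symmetric monoidal category $\cD$, the characters of the $\Sigma_m$-actions on $W^{\otimes m}$ form its \emph{braiding character} $\mathscr{X}_{\T W}$. The dimension of $W$ carries an action of the circle $\TT$, and hence of each cyclic subgroup $C_k\subseteq\TT$.

\begin{alphtheorem}[Theorem~\ref{thm:character}]\label{thmB}
Let $\cD\in\CAlg(\PrL)$ and let $W\in\cD$ be dualizable. Then $\mathscr{X}_{\T W}$ is determined by $\dim W\in\End(\one_\cD)^{\vee_k\B C_k}$.
\end{alphtheorem}

This is \cite[Theorem~B]{KR}. It was found independently by Ramzi \cite[Lemma~4.7]{Ramzi}.

\subsection{The oriented extension of Morava \texorpdfstring{$E$}{E}-theory}

Fix a prime $p$ and a height $n\ge0$, and put $\pinD=\Hom(\pi_{n+1}\Sph,\QQ_p/\ZZ_p)$. Barthel, Carmeli, Schlank and Yanovski \cite{BCSY} construct a \emph{spherical orientation} $\omega$ of $E_n$, a map from a shifted Brown--Comenetz dual of the sphere to the units of $E_n$. From it, Keidar and Ragimov build a $\pinD$-graded extension $\Mod^\wedge_{E_n}[\omega^{(0)}]$ of the category of $K(n)$-local $E_n$-modules. It has an invertible object $E_n\shift{\alpha}$ in each degree $\alpha$. We recall the definitions in \S\ref{subsec:extension}.

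\begin{alphtheorem}[Theorem~\ref{thm:chromatic}]\label{thmC}
Let $\alpha\in\pinD$. The object $E_n\shift{\alpha}$ has the same braiding character as
\begin{enumerate}
\item $\Sigma E_n$, if $p=2$, $n\le2$ and $\alpha$ is not divisible by $2$;
\item $E_n$, in all other cases.
\end{enumerate}
In fact $\dim E_n\shift{\alpha}$ is $-1$ in the first case and $1$ in the second, with trivial $\TT$-action.
\end{alphtheorem}

The statement about braiding characters is \cite[Theorem~C]{KR}. The action is shown there to be trivial on finite subgroups of $\TT$; triviality on $\TT$ itself is noted as a consequence of the orientability conjecture of \cite{BCSY}. Our proof has two steps.

\medskip\noindent
\textbf{The circle action.}
The object $E_n\shift{\alpha}$ has finite order. So its equivariant dimension is a root of unity in $E_n^0(\B\TT)=\pi_0E_n[[x]]$, and is therefore constant.

\medskip\noindent
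\textbf{The sign.}
The constant is $\omega(\eta\alpha)=\pm1$. To find the sign, we take an $n$-th difference of the squaring operation, with values in the cohomology of $(\B C_2)^n$. On the source of $\omega$, this difference is evaluation at $\eta^n$. On the target, it distinguishes $-1$ from $1$. The outcome is that the sign is $-1$ exactly when $\alpha(\eta^{n+1})\neq0$.

\medskip\noindent
\textbf{Earlier work.}
The proof in \cite[\S5.3]{KR} passes to height $n+1$ by localized algebraic $K$-theory and the chromatic Nullstellensatz. It compares monoidal with transchromatic characters, using tempered cohomology and the character of the total power operation, and finds the sign by computing semiadditive integrals. That comparison is extended in \cite{KR2}, and the effect of characters on higher roots of unity is studied in \cite{Ragimov}. We do not recover the comparison, which has its own interest.

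Two of our ingredients come from \cite{KR}: testing against the square of $-1$ over $\B C_2$, and the relevance of $\eta^4=0$. Our difference operator is of the kind used in the theorem of the cube \cite{AHS}, and we evaluate it at torsion points of the formal group as in \cite{HKR}. The existence of $\omega$ is a deep theorem, but it is needed only to state Theorem~\ref{thmC}. The proof applies to any orientation.

\subsection{Organization}

Section~\ref{sec:graded} proves Theorem~\ref{thmA} and is independent of the rest. Section~\ref{sec:braiding} proves Theorem~\ref{thmB} and recalls the dimension of an invertible object. Section~\ref{sec:oriented} proves Theorem~\ref{thmC}, treating the circle action in \S\ref{subsec:circle} and the sign in \S\ref{subsec:sign}.

\subsection{Conventions}

\begin{enumerate}
\item $\cU^\simeq$ is the maximal subgroupoid of a category $\cU$, and $\h\cU$ is its ordinary homotopy category.
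\item $\Mod_\cC=\Mod_\cC(\PrL)$. We regard it as a category in a larger universe and form only small limits and colimits in it.
\item $\cD^\times$ is the Picard spectrum of a symmetric monoidal category, and $\Pic(\cD)=\pi_0\cD^\times$. For a commutative ring spectrum $E$, we write $E^\times$ for its spectrum of units.
\item $\MM=\bigsqcup_m\B\Sigma_m$ is the free commutative monoid on a point. Its group completion is $\Omega^\infty\Sph$, and the transposition in $\Sigma_2$ represents the Hopf element $\eta\in\pi_1\Sph$.
\item For a space $Y$, we write $\Lo Y=\Map(\TT,Y)$ and $\Sph[Y]=\Sigma^\infty_+Y$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of twisted graded categories}\label{sec:graded}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\cC\in\CAlg(\PrL)$ and a discrete commutative monoid $M$. In \S\ref{subsec:faithful} we show that forgetting an $M$-grading is faithful, and that commutative structures lift along faithful functors. In \S\ref{subsec:thom} we combine the two facts.

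\subsection{Gradings and faithful functors}\label{subsec:faithful}

\begin{definition}
A functor is \emph{faithful} if each map it induces on mapping spaces is an inclusion of connected components.
\end{definition}

\begin{lemma}\label{lem:sum}
The colimit functor $\bigoplus\colon\Fun(M,\Mod_\cC)\to\Mod_\cC$ is faithful.
\end{lemma}

\begin{proof}
The category $\Mod_\cC$ is pointed, its small coproducts agree with its products, and its limits are computed on underlying categories \cite[\S5.5.3]{HTT}, \cite[\S4.2.3]{HA}. Hence the map in question is
\[
\prod_{a\in M}\Map(X_a,Y_a)\longrightarrow\Map\Big(\bigoplus_aX_a,\bigoplus_bY_b\Big)\simeq\prod_{a,b\in M}\Map(X_a,Y_b),
\]
which puts the zero functor in each entry with $a\ne b$. It suffices to show that the component of $0$ in $\Map(X,Y)$ is contractible for all $X,Y\in\Mod_\cC$. Its loop space is $\Map(X,0\times_Y0)$. The category $0\times_Y0$ is the space of automorphisms of the initial object of $Y$, so it is the zero object.
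\end{proof}

\begin{lemma}\label{lem:lift}
A faithful symmetric monoidal functor $\cV\to\cU$ induces an equivalence
\[
\CAlg(\cV)\isoto\CAlg(\cU)\times_{\Alg(\cU)}\Alg(\cV).
\]
\end{lemma}

\begin{proof}
In an ordinary symmetric monoidal category, commutativity of an algebra is an equation between two morphisms, and a faithful functor reflects equations. So the lemma holds for $\h\cV\to\h\cU$.

The symmetric monoidal functor $\cV\to\cU\times_{\h\cU}\h\cV$ is essentially surjective, since isomorphisms in $\h\cU$ lift to $\cU$. It is fully faithful because $\cV\to\cU$ is faithful. As $\Alg$ and $\CAlg$ preserve limits of symmetric monoidal categories,
\begin{align*}
\CAlg(\cV)&\simeq\CAlg(\cU)\times_{\CAlg(\h\cU)}\CAlg(\h\cV)\\
&\simeq\CAlg(\cU)\times_{\Alg(\h\cU)}\Alg(\h\cV)\\
&\simeq\CAlg(\cU)\times_{\Alg(\cU)}\Alg(\cV).\qedhere
\end{align*}
\end{proof}

\subsection{Thom categories and lifts}\label{subsec:thom}

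Give $\Fun(M,\Mod_\cC)$ the Day convolution. Its $\EE_k$-algebras are the lax $\EE_k$-monoidal functors $M\to\Mod_\cC$ \cite[\S2.2.6]{HA}. The colimit functor is left Kan extension along $M\to\mathrm{pt}$, and is symmetric monoidal. It takes an $\EE_k$-map $f\colon M\to\Mod_\cC^\times$ to the \emph{Thom construction} $\Th(f)$ with its usual $\EE_k$-algebra structure \cite[\S2]{AB}. In particular it takes the constant functor $\underline{\cC}$ to $\Gr_M\cC$.

\begin{definition}
We write
\begin{align*}
\Map_{\Enull}(M,\Mod_\cC^\times)&=\operatorname{fib}_{\underline{\cC}}\big(\Map_{\EE_\infty}(M,\Mod_\cC^\times)\to\Map_{\EE_1}(M,\Mod_\cC^\times)\big),\\
\Lift(\Gr_M\cC)&=\operatorname{fib}_{\Gr_M\cC}\big(\CAlg(\Mod_\cC)^\simeq\to\Alg(\Mod_\cC)^\simeq\big).
\end{align*}
The second space is the space of twisted $M$-graded categories.
\end{definition}

\begin{theorem}\label{thm:lifts}
The Thom construction is an isomorphism of spaces
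\[
\Map_{\Enull}(M,\Mod_\cC^\times)\isoto\Lift(\Gr_M\cC).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sum}, we may apply Lemma~\ref{lem:lift} to the colimit functor. Pass to maximal subgroupoids and take fibers over $\underline{\cC}\in\Alg(\Fun(M,\Mod_\cC))$. We find that the colimit identifies $\Lift(\Gr_M\cC)$ with the space of lax symmetric monoidal functors $f\colon M\to\Mod_\cC$ equipped with an isomorphism of lax monoidal functors $f\simeq\underline{\cC}$.

Such an isomorphism forces the values and the structure maps of $f$ to be invertible. Thus $f$ is an $\EE_\infty$-map $M\to\Mod_\cC^\times$, and the isomorphism is an $\EE_1$-nullhomotopy of it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Braiding and dimension}\label{sec:braiding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section collects known material. In \S\ref{subsec:character} we define the braiding character and express it through the dimension, following \cite{KR,Ramzi}. In \S\ref{subsec:invertible} we specialize to invertible objects.

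\subsection{Characters of tensor powers}\label{subsec:character}

Let $\cD$ be symmetric monoidal, and let $\cD^{\dbl}$ be its space of dualizable objects. By the cobordism hypothesis in dimension one \cite{Harpaz}, evaluation at the positive point $+$ identifies symmetric monoidal functors $\Bord\to\cD$ with $\cD^{\dbl}$. Let $F_W$ be the functor corresponding to $W$. The component of the circle in $\End_{\Bord}(\emptyset)$ is $\B\TT$, and the restriction of $F_W$ to this component is the equivariant dimension of $W$. The dimension and the trace of automorphisms are maps
\[
\dim\colon\cD^{\dbl}\to\End(\one_\cD)^{\B\TT},\qquad\tr\colon\Lo\cD^{\dbl}\to\End(\one_\cD),
\]
natural in $\cD$; see also \cite{HSS}. Their sources and targets preserve products in $\cD$, so they are maps of commutative monoids. In particular $\dim(V\otimes W)\simeq\dim V\cdot\dim W$, equivariantly.

\begin{definition}
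Let $\cD\in\CAlg(\PrL)$ and $W\in\cD^{\dbl}$. Let $\T W\colon\MM\to\cD^{\dbl}$ be the map of commutative monoids classifying $W$, and put $\chi_{\T W}=\tr\circ\Lo(\T W)$. The \emph{braiding character} of $W$ is the map of commutative monoids
\[
\mathscr{X}_{\T W}\colon\Lo\MM\xrightarrow{(\chi_{\T W},\,\deg)}\End(\one_\cD)\times\ZZ\xrightarrow{(f,m)\mapsto ft^m}\Map(\one_\cD,\one_\cD[t^{\pm1}]),
\]
where $\deg$ takes the value $m$ on $\Lo\B\Sigma_m$.
\end{definition}

\begin{theorem}\label{thm:character}
The braiding character of $W$ is determined by the restrictions of $\dim W$ to the spaces $\B C_k$, $k\ge1$. In particular it is determined by $\dim W\in\End(\one_\cD)^{\vee_k\B C_k}$.
\end{theorem}

\begin{proof}
The space $\Lo\MM$ is the groupoid of finite sets with a permutation. Decomposition into cycles shows that it is the free commutative monoid on $\bigsqcup_{k\ge1}\B C_k$, where $\B C_k$ is the component of a $k$-cycle. So $\chi_{\T W}$, and with it $\mathscr{X}_{\T W}$, is determined by its restrictions to these components.

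By naturality, $\chi_{\T W}\simeq F_W\circ\chi_{\T(+)}$. In $\Bord$, the trace of a $k$-cycle on $k$ points is a single circle. Thus $\chi_{\T(+)}$ restricts to a map $c_k\colon\B C_k\to\B\TT$, which does not depend on $W$, and
\begin{equation}\label{eq:cycle}
\chi_{\T W}|_{\B C_k}\simeq\dim W\circ c_k.
\end{equation}
Every map $\B C_k\to\B\TT$ is homotopic to one induced by a homomorphism $C_k\to\TT$. Hence $c_k$ factors through the standard map $\B C_k\to\B\TT$.
\end{proof}

\subsection{Invertible objects}\label{subsec:invertible}

The next fact is standard; see for example \cite[Proposition~3.20]{CSY}.

\begin{lemma}\label{lem:eta}
For $Z\in\cD^\times$, the following elements of $\pi_1\cD^\times=\pi_0\End(\one_\cD)^\times$ are equal: the underlying element of $\dim Z$, the scalar $c$ by which the symmetry acts on $Z\otimes Z$, and $\eta\cdot Z$.
\end{lemma}

\begin{proof}
We have $c=\eta\cdot Z$ because the transposition represents $\eta$. The trace of the symmetry is $\dim Z$ by \eqref{eq:cycle}, and it is also $c\cdot(\dim Z)^2$. Since $\dim Z$ is invertible and $c^2=1$, we get $\dim Z=c$.
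\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Braiding in the oriented extension}\label{sec:oriented}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a prime $p$. Let $E=E_n$ be Morava $E$-theory of height $n$ over an algebraically closed field, and let $\cC=\Mod^\wedge_E$ be its category of $K(n)$-local modules. For $n=0$, we take $E$ to be the even periodic ring on an algebraically closed field of characteristic zero. In all cases $E$ is even periodic and $\pi_0E$ is a domain of characteristic zero.

We define the oriented extension in \S\ref{subsec:extension}. We show in \S\ref{subsec:circle} that the dimension of $E\shift{\alpha}$ is a constant, compute the constant in \S\ref{subsec:sign}, and conclude in \S\ref{subsec:conclusion}.

\subsection{Orientations and the extension}\label{subsec:extension}

Let $\mu^{(n)}=\tau_{\ge0}\Sigma^nI_{\QQ_p/\ZZ_p}$, where $I_{\QQ_p/\ZZ_p}$ is the $p$-typical Brown--Comenetz dual of the sphere. For connective $X$ there is a natural isomorphism
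\begin{equation}\label{eq:BC}
[X,\mu^{(n)}]\cong\Hom(\pi_nX,\QQ_p/\ZZ_p).
\end{equation}
Thus $\pi_0\mu^{(n+1)}=\pinD$, a finite group, and $\Omega\mu^{(n+1)}\simeq\mu^{(n)}$. For $\alpha\in\pinD$, the element $\eta\alpha\in\pi_1\mu^{(n+1)}=\pi_0\mu^{(n)}$ is the functional $z\mapsto\alpha(\eta z)$ on $\pi_n\Sph$.

\begin{definition}[{\cite{BCSY}}]
Let $\omega\colon\mu^{(n)}\to E^\times$ be a map of spectra. Let $N$ be a connective $n$-truncated spectrum whose homotopy groups are finite $p$-groups, and put $N^*=\tau_{\ge0}\hom(N,\mu^{(n)})$. The \emph{Fourier transform} $E[\Omega^\infty N]\to E^{\Omega^\infty N^*}$ is the map in $\cC$ adjoint to
\[
\Omega^\infty N\times\Omega^\infty N^*\xrightarrow{\ \mathrm{ev}\ }\Omega^\infty\mu^{(n)}\xrightarrow{\ \omega\ }\Omega^\infty E^\times\subseteq\Omega^\infty E.
\]
The map $\omega$ is an \emph{orientation} if the Fourier transform is an isomorphism for every such $N$.
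\end{definition}

Orientations exist \cite[Theorem~7.8]{BCSY}, and we fix one.

\begin{definition}[{\cite{KR}}]
Let $\partial$ be the boundary map of the cofiber sequence $\Sigma\mu^{(n)}\to\mu^{(n+1)}\to\pinD$, and let
\[
\zeta\colon\pinD\xrightarrow{\ \partial\ }\Sigma^2\mu^{(n)}\xrightarrow{\Sigma^2\omega}\Sigma^2E^\times\longrightarrow\Mod_\cC^\times.
\]
The \emph{oriented extension} is $\cC[\omega^{(0)}]=\Th(\zeta)=\bigoplus_\alpha\zeta(\alpha)$. A path from $0$ to $\partial\alpha$, which is unique up to homotopy, gives an equivalence $\cC\simeq\zeta(\alpha)$. The image of $E$ under it is denoted $E\shift{\alpha}$.
\end{definition}

From now on $\cD=\cC[\omega^{(0)}]$. The unit functor $\cC\to\cD$ is the inclusion of the summand $\zeta(0)$. It is fully faithful, so $\End(\one_\cD)\simeq\Omega^\infty E$ as multiplicative monoids. We regard $E$ and $\Sigma E$ as objects of $\cD$.

\begin{lemma}\label{lem:y}
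There is a map of spectra $y\colon\mu^{(n+1)}\to\cD^\times$ that sends $\alpha$ to $E\shift{\alpha}$ on $\pi_0$, and that induces $\omega\colon\pi_0\mu^{(n)}\to\pi_0E^\times$ on $\pi_1$.\footnote{The opposite sign convention for $\partial$ replaces $\omega$ by its inverse here, which has no effect below.}
\end{lemma}

\begin{proof}
Let $F$ be the fiber of $\zeta$ in connective spectra. Its points are pairs $(\alpha,s)$ with $s\colon\cC\simeq\zeta(\alpha)$. The nullhomotopy of $\zeta$ on $F$ induces a symmetric monoidal functor of Thom constructions $\cC[F]\to\cD$. Composing with the symmetric monoidal Yoneda functor $F\to\cC[F]$ \cite[\S4.8.1]{HA} gives a map of spectra
\[
F\longrightarrow\cD^\times,\qquad(\alpha,s)\longmapsto s(E)\in\zeta(\alpha)\subseteq\cD.
\]
Over $\alpha=0$ it is the inclusion of $\Omega\Mod_\cC^\times\simeq\cC^\times$. Now $\mu^{(n+1)}$ is the fiber of $\partial$, so it maps to $F$. Over $\alpha=0$ this map is $\Sigma\mu^{(n)}\xrightarrow{\Sigma\omega}\Sigma E^\times\to\cC^\times$. Take $y$ to be the composite $\mu^{(n+1)}\to F\to\cD^\times$.
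\end{proof}

\subsection{The circle action}\label{subsec:circle}

\begin{proposition}\label{prop:constant}
If $Z\in\Pic(\cD)$ has finite order, then $\dim Z\colon\B\TT\to\Omega^\infty E$ is homotopic to a constant map.
\end{proposition}

\begin{proof}
The homotopy class of $\dim Z$ is a power series $f\in E^0(\B\TT)=\pi_0E[[x]]$. If $Z^{\otimes r}\simeq\one_\cD$ with $r\ge1$, then $f^r=1$. Differentiating gives $rf^{r-1}f'=0$. Since $\pi_0E[[x]]$ is a domain of characteristic zero, $f'=0$ and $f$ is constant.
\end{proof}

\subsection{The sign}\label{subsec:sign}

In this subsection $p=2$. Our goal is the following.

\begin{proposition}\label{prop:sign}
Let $\beta\in\pi_0\mu^{(n)}=\Hom(\pi_n\Sph,\QQ_2/\ZZ_2)$ satisfy $2\beta=0$.
\begin{enumerate}
\item If $\beta(\eta^n)=0$, then $\omega(\beta)=1$.
\item If $\beta(\eta^n)\neq0$ and $n\le2$, then $\omega(\beta)=-1$.
\end{enumerate}
\end{proposition}

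Assume for now that $n\ge1$. Write $B=\B C_2$, regarded as a topological abelian group. For $J\subseteq\{1,\dots,n\}$, let $m_J\colon B^n\to B$ be the sum of the coordinates in $J$. Let $\kappa\colon\Sph[B]\to\Sph$ be adjoint to $\B\Sigma_2\subseteq\MM\to\Omega^\infty\Sph$.

\begin{definition}
For a spectrum $X$ and $u\in\pi_0X$, put
\[
P(u)=u\circ\kappa\in X^0(B),\qquad\Delta(u)=\sum_J(-1)^{n-|J|}\,m_J^*P(u)\in X^0(B^n).
\]
\end{definition}

Both operations are natural in $X$. For $X=E^\times$ we write them multiplicatively, and then $P(u)\in E^0(B)^\times$ is the usual total square of the unit $u$.

Let $q\colon\Sph[B^n]\to\Sigma^\infty B^{\wedge n}$ be the projection. By the Hurewicz theorem, $\pi_n\Sigma^\infty B^{\wedge n}=\ZZ/2$, generated by the bottom cell. So by \eqref{eq:BC} there is a unique nonzero class
\[
e\colon\Sigma^\infty B^{\wedge n}\to\mu^{(n)},
\]
and it is detected on the bottom cell. We first compute $\Delta$ on the source of $\omega$, and then on its target.

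\begin{lemma}\label{lem:source}
Let $\beta\in\pi_0\mu^{(n)}$. Then $\Delta(\beta)=0$ if $\beta(\eta^n)=0$, and $\Delta(\beta)=e\circ q$ otherwise.
\end{lemma}

\begin{proof}
The spectrum $\Sph[B]$ is a commutative ring, and splits as $\Sph\oplus\Sigma^\infty B$. Let $j\colon\Sigma^\infty B\to\Sph[B]$ be the inclusion of the second summand. The idempotent of this summand is $\id-\varepsilon$, where $\varepsilon$ is induced by the zero map of $B$. Define
\[
\delta\colon\Sigma^\infty B^{\wedge n}\xrightarrow{\,j^{\otimes n}\,}\Sph[B]^{\otimes n}\xrightarrow{\,\mathrm{mult}\,}\Sph[B]\xrightarrow{\ \kappa\ }\Sph.
\]
Expanding $(\id-\varepsilon)^{\otimes n}$ shows that $\Delta(\beta)=\beta\circ\delta\circ q$. It remains to show that $\delta$ is $\eta^n$ on the bottom cell.

On that cell $\delta$ is $\kappa(\sigma^n)$, where $\sigma\in\pi_1\Sph[B]$ is the image under $j$ of the generator. We have $\kappa(\sigma)=\eta$, as the transposition represents $\eta$. Moreover $\sigma$ is the image of the reduced fundamental class $d\in\pi_1\Sph[\TT]$ under the ring map induced by $\TT=\B\ZZ\to\B C_2$. The Hopf construction on the multiplication of $\TT$ is the Hopf map, which gives the classical relation $d^2=\eta d$ (see \cite[\S1.4]{Hesselholt}). Hence $\sigma^n=\eta^{n-1}\sigma$ and $\kappa(\sigma^n)=\eta^n$.
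\end{proof}

We recall the standard description of $E^0(B)$ \cite[\S\S5--6]{HKR}. The ring $E^0(B)=\pi_0E[[x]]/[2](x)$ is free of rank $2^n$ over $\pi_0E$, is generated by $x$, and satisfies $E^0(B^n)=E^0(B)^{\otimes n}$. Let $K$ be an algebraic closure of the fraction field of $\pi_0E$. The $\pi_0E$-algebra maps $E^0(B)\to K$ are the $2$-torsion points of the formal group. Under the law induced by the addition of $B$ they form a group isomorphic to $(\ZZ/2)^n$, whose zero is the map killing $x$.

\begin{lemma}\label{lem:target}
In $E^0(B^n)^\times$ we have $\Delta(1)=1$ and $\Delta(-1)\neq1$.
\end{lemma}

\begin{proof}
The first claim holds because $1$ is the zero element of $\pi_0E^\times$. For the second, let $\Tr\colon\pi_0E\to E^0(B)$ be the transfer. The total square on $\pi_0E$ satisfies $P(0)=0$, $P(1)=1$ and $P(a+b)=P(a)+P(b)+\Tr(ab)$ \cite[Chapter~VIII, \S1]{BMMS}. Taking $a=1$ and $b=-1$ gives
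\[
P(-1)=\Tr(1)-1.
\]
As $x$ vanishes at the base point, Frobenius reciprocity gives $x\cdot\Tr(1)=0$. Therefore $P(-1)$ takes the value $-1$ at every nonzero $2$-torsion point. At the zero point it takes the value $(-1)^2=1$.

Choose a basis $\xi_1,\dots,\xi_n$ of the group of $2$-torsion points. It defines a ring map $\xi\colon E^0(B^n)\to K$ with $\xi\circ m_J^*=\sum_{i\in J}\xi_i$. This point is nonzero for each of the $2^n-1$ nonempty sets $J$. Hence
\[
\xi(\Delta(-1))=(-1)^{2^n-1}=-1\neq1.\qedhere
\]
\end{proof}

So far we have not used that $\omega$ is an orientation.

\begin{lemma}\label{lem:fourier}
If $n\in\{1,2\}$, then $\omega\circ e\circ q\neq1$ in $E^0(B^n)^\times$.
\end{lemma}

\begin{proof}
Take $N=\Sigma^{n-1}\ZZ/2$. Then $\Omega^\infty N^*\simeq B$, while $\Omega^\infty N$ is $S^0$ for $n=1$ and $B$ for $n=2$. The evaluation pairing factors through $\Omega^\infty N\wedge\Omega^\infty N^*\simeq B^{\wedge n}$, so it gives a class $e'\colon\Sigma^\infty B^{\wedge n}\to\mu^{(n)}$.

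If $\omega\circ e'$ were null, the Fourier transform of $N$ would factor through the constant functions $E\to E^B$. It could not then be an isomorphism, since $E^0(B)$ has rank $2^n>1$. So $\omega\circ e'$ is not null, and in particular $e'=e$. The claim follows because $q$ has a section.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
Since $\omega(\beta)^2=1$ and $\pi_0E$ is a domain, $\omega(\beta)=\pm1$.

Suppose that $n\ge1$. Naturality gives $\Delta(\omega(\beta))=\omega\circ\Delta(\beta)$. By Lemma~\ref{lem:source}, this class is trivial in case (1). By Lemmas~\ref{lem:source} and~\ref{lem:fourier}, it is nontrivial in case (2). Lemma~\ref{lem:target} now determines the sign in both cases.

Suppose that $n=0$. In case (1) we have $\beta=0$. In case (2), $\beta$ is the element of order two in $\QQ_2/\ZZ_2$. The Fourier transform of $\ZZ/2$ is then the matrix $\left(\begin{smallmatrix}1&1\\1&\omega(\beta)\end{smallmatrix}\right)$, and its invertibility forces $\omega(\beta)\neq1$.
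\end{proof}

\subsection{The computation of the braiding character}\label{subsec:conclusion}

The prime $p$ is again arbitrary.

\begin{theorem}\label{thm:chromatic}
Let $\alpha\in\pinD$.
\begin{enumerate}
\item If $p=2$, $n\le2$ and $\alpha$ is not divisible by $2$, then $\dim E\shift{\alpha}$ is $-1$ with trivial $\TT$-action, and $\mathscr{X}_{\T E\shift{\alpha}}\simeq\mathscr{X}_{\T\Sigma E}$.
\item In all other cases, $\dim E\shift{\alpha}$ is $1$ with trivial $\TT$-action, and $\mathscr{X}_{\T E\shift{\alpha}}\simeq\mathscr{X}_{\T E}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:y}, $E\shift{\alpha}=y(\alpha)$ has finite order in $\Pic(\cD)$. So its dimension is constant by Proposition~\ref{prop:constant}. By Lemma~\ref{lem:eta} the constant is
\[
\eta\cdot y(\alpha)=\omega(\eta\alpha).
\]
If $p$ is odd, then $\eta\alpha=0$ and the constant is $1$.

If $p=2$, apply Proposition~\ref{prop:sign} to $\beta=\eta\alpha$, for which $2\beta=0$ and $\beta(\eta^n)=\alpha(\eta^{n+1})$. We use the first stable stems \cite{Toda}. For $n\ge3$ we have $\eta^{n+1}=0$, so the constant is $1$. For $n=0,1,2$, the group $\pi_{n+1}\Sph_{(2)}$ is cyclic of order $2,2,8$ respectively, and $\eta^{n+1}$ is its element of order two. Thus $\alpha(\eta^{n+1})\neq0$ exactly when $\alpha$ is injective on this group, that is, when $\alpha$ is not divisible by $2$. The constant is $-1$ for such $\alpha$, and $1$ for the others.

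Finally, $\dim E$ is the constant $1$. The object $\Sigma E$ has order two by periodicity, and the symmetry acts on its square by $-1$. So $\dim\Sigma E$ is the constant $-1$, by Proposition~\ref{prop:constant} and Lemma~\ref{lem:eta}. The braiding characters now agree by Theorem~\ref{thm:character}.
\end{proof}

\end{document}
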